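\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp Uniform Sublevel Set Estimates]{Sharp Uniform Sublevel Set Estimates for Mixed Derivatives of Rapidly Growing Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the uniform sublevel set problem of Carbery, Christ and Wright: if $\partial^\beta u\ge 1$ on the unit cube, how large can the set $\{|u|\le\eps\}$ be? We prove the optimal bound $C_\beta\,\eps^{1/|\beta|}$ in every dimension, with no logarithmic loss and no further hypothesis on $u$, whenever $\beta_{i+1}\ge 64(\beta_1+\dots+\beta_i)\beta_1\cdots\beta_i$ for all $i$. Earlier work reached the optimal power for certain mixed derivatives in the plane, with logarithmic losses. Our estimate follows from a sharp theorem on Cartesian grids in arbitrary measurable sets.
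\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

Recall the sublevel set form of van der Corput's lemma: if $u^{(k)}\ge1$ on an interval, then $|\{|u|\le\eps\}|\le C_k\eps^{1/k}$. Its usefulness comes from the fact that the constant does not depend on $u$. Now let $\beta=(\beta_1,\dots,\beta_n)$ be a multi-index. The corresponding statement for real $u\in C^{|\beta|}([0,1]^n)$ would be
\begin{equation}\label{E:problem}
\partial^\beta u\ge1\ \text{ on }[0,1]^n
\quad\Longrightarrow\quad
\bigl|\{x\in[0,1]^n:|u(x)|\le\eps\}\bigr|\le C_\beta\,\eps^{1/|\beta|}.
\end{equation}
Variables with $\beta_i=0$ can be removed by Fubini's theorem, so we always assume that every $\beta_i\ge1$.

The two settings are quite different. On the line, the sublevel set is a union of boundedly many intervals. For $n\ge2$, one may add to $u$ any smooth function of $n-1$ of the variables, and the sections of the sublevel set can have arbitrarily many components.

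The problem of finding the best uniform estimate goes back to Carbery, Christ and Wright \cite{CCW}; see also \cite{CW}. They proved \eqref{E:problem} with some positive exponent in place of $1/|\beta|$. For $\beta=(j,k)$ with $2\le j\le k$ their exponent is $1/(j(k+1))$, while for $j=1$ their argument gives the optimal power with a logarithmic loss. They also proved \eqref{E:problem} under additional hypotheses, for instance for polynomials of bounded degree. Further results for functions of bounded complexity are in \cite{PSS,Gre}.

Recently Chen, Silier and Zhang \cite{CSZ} obtained the optimal power for $\beta=(2,2)$, $(2,3)$ and $(3,3)$, again with logarithmic losses. We are not aware of a published case of \eqref{E:problem} with $n\ge2$. For $n\ge3$ we know of no published case even with a logarithmic loss.

Our main result establishes \eqref{E:problem} for infinitely many $\beta$ in each dimension.

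\begin{thm}\label{T:main}
Let $n\ge2$ and suppose that, after a permutation of the variables,
\begin{equation}\label{E:growth}
\beta_{i+1}\ge 64\,(\beta_1+\dots+\beta_i)\,\beta_1\cdots\beta_i,\qquad 1\le i<n.
\end{equation}
Then \eqref{E:problem} holds for all $\eps>0$. For $\eps\le1$ the bound is optimal up to the value of $C_\beta$.
\end{thm}

In the plane this covers $\partial_x^j\partial_y^k$ for all $k\ge64j^2$. As in \cite{CCW,CSZ}, the hypothesis on $u$ is used only through divided differences. For $\mathbf t=(t_0,\dots,t_k)$ put
$$D_k(\mathbf t):=\min_a\prod_{b\ne a}|t_a-t_b|.$$
A \emph{$\beta$-grid} is a tuple $G=(\mathbf t_1,\dots,\mathbf t_n)$ with $\mathbf t_i\in[0,1]^{\beta_i+1}$. Its \emph{points} are the elements of the Cartesian product $\mathbf t_1\times\dots\times\mathbf t_n$, and we set $D(G):=\prod_iD_{\beta_i}(\mathbf t_i)$. Theorem \ref{T:main} comes from the following.

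\begin{thm}\label{T:grid}
If \eqref{E:growth} holds, then every measurable $E\subset[0,1]^n$ of positive measure contains all the points of a $\beta$-grid $G$ with $D(G)\ge c_\beta|E|^{|\beta|}$.
\end{thm}

If only the last order is large, the denominator of the exponent is still correct up to an additive constant that does not depend on that order.

\begin{thm}\label{T:last}
Let $\beta_1,\dots,\beta_{n-1}\ge1$ be arbitrary, let $\Pi:=\prod_{i<n}(2\beta_i+1)$, and let $\beta_n\ge8\Pi^2$. Then \eqref{E:problem} holds with $|\beta|$ in the exponent replaced by $\beta_n+(\Pi-1)/2$.
\end{thm}

For example, for $\partial_1\partial_2\partial_3^k$ with $k\ge 648$, the best exponent lies between $1/(k+4)$ and $1/(k+2)$.

We do not settle \eqref{E:problem} for general $\beta$. In particular, we say nothing about the question of \cite{CSZ} on equal orders in the plane. Some restriction is necessary in Theorem \ref{T:grid}, however. For $\beta=(1,1)$ its conclusion is the rectangle problem of \cite{CCW}, studied in \cite{Katz,KKM}. As reported in \cite{CSZ}, Kova\v c \cite{Kov} has answered that problem negatively. Moreover, Proposition \ref{P:random} shows that the conclusion of Theorem \ref{T:grid} forces $\beta_n\ge n^{-2}\prod_{i<n}(\beta_i+1)$ when $\beta_n$ is the largest order.

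The grid is chosen at random, one coordinate at a time. We sample a few heights from a random vertical section of $E$, and find a lower dimensional grid in the intersection of the horizontal sections at these heights. We then resample the heights many times, keeping each close to its first position. If the heights are spread out, the intersection may be small and the lower dimensional grid may be poor. But the same spread improves the separation of the $\beta_n+1$ vertical nodes, and for large $\beta_n$ this gain is greater than the loss. Both are measured by one random variable, so we never pigeonhole over scales. This is why no logarithm appears.

The sampling is a form of dependent random choice \cite{FS}. Conditionally independent copies are a standard tool for entropy inequalities \cite{ZY,LS}, and the use of information densities in place of their averages is standard in information theory \cite{Han}.

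Section 2 collects the elementary facts that we need, with proofs. Section 3 constructs the random grids. Section 4 estimates their separation and proves the upper bounds, and Section 5 gives the examples.

\section{Background and Notation}

\subsection{Divided Differences}
The following reduction is due to \cite{CCW}; we use the formulation of \cite{CSZ}.

\begin{lm}\label{L:dd}
If $\partial^\beta u\ge1$ on $[0,1]^n$ and $|u|\le\eps$ at all points of a $\beta$-grid $G$, then $D(G)\le\eps\prod_i(\beta_i+1)!$.
\end{lm}

\begin{proof}
We may assume $D(G)>0$. For distinct nodes, Lagrange's formula and Rolle's theorem give
$$\sum_{a=0}^k\frac{g(t_a)}{\prod_{b\ne a}(t_a-t_b)}=\frac{g^{(k)}(\xi)}{k!}$$
for some $\xi$. Apply this in each variable in turn. The iterated divided difference of $u$ over $G$ is then at least $1/\prod_i\beta_i!$. It is a sum of $\prod_i(\beta_i+1)$ terms, each of modulus at most $\eps/D(G)$.
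\end{proof}

\subsection{Densities and Information}
Every random vector below has coordinates that are either real or countably valued, and has a density with respect to the corresponding product of Lebesgue and counting measures. We write $p(U\mid R)$ for the conditional density of $U$ given $R$, \emph{evaluated at the random point} $(U,R)$. It is positive and finite almost surely. The \emph{information density} is the random variable
$$\iota(U;V\mid R):=\log\frac{p(U\mid V,R)}{p(U\mid R)}=\log\frac{p(V\mid U,R)}{p(V\mid R)}.$$
We omit $R$ when it is trivial. Directly from the definition,
\begin{equation}\label{E:chain}
\iota(R,U;V)=\iota(R;V)+\iota(U;V\mid R).
\end{equation}

In each argument a number $\omega\ge0$ will be fixed. For real random variables $A,B$ we write
$$A\preceq B\qquad\text{if}\qquad \E(A-B)_+\le C(1+\omega).$$
Here $C$ may depend on the orders and on the fixed parameters of the construction. It never depends on the densities, or on the quantities $h$ and $\varphi$ introduced in Section 3. The relation $\preceq$ is transitive, and such relations may be added and multiplied by positive constants. If $A_1\preceq B$ and $A_2\preceq B$, then $\max(A_1,A_2)\preceq B$.

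Suppose that $q\ge0$ and $\int q(u,r)\,du\le C$ for every $r$. Then $\E[q(U,R)/p(U\mid R)]\le C$. Since $\log_+t\le t$, we obtain
\begin{equation}\label{E:ref}
\log q(U,R)\preceq\log p(U\mid R).
\end{equation}
Condition on $(V,R)$ in \eqref{E:ref}, and let $q$ be the density of $U$ given $R$ alone. This gives
\begin{equation}\label{E:pos}
\log p(U\mid R)\preceq\log p(U\mid V,R),\qquad\text{that is,}\qquad 0\preceq\iota(U;V\mid R).
\end{equation}
Together with \eqref{E:chain}, it follows that
\begin{equation}\label{E:mono}
\iota(R;V)\preceq\iota(R,U;V)\qquad\text{and}\qquad\iota(U;V\mid R)\preceq\iota(R,U;V).
\end{equation}

\subsection{Conditionally Independent Copies}
We need two facts about copies. The first bounds the information that they carry.

\begin{lm}\label{L:copy}
Let $U^1,\dots,U^s$ be independent and identically distributed given $(R,V)$. If $\iota(R,U^1;V)\preceq\psi(V)$ for a function $\psi$, then $\iota(R,U^1,\dots,U^s;V)\preceq s\psi(V)$.
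\end{lm}

\begin{proof}
By \eqref{E:ref}, $\sum_a\log p(U^a\mid R)\preceq\log p(U^1,\dots,U^s\mid R)$. Conditional independence therefore gives $\iota(U^1,\dots,U^s;V\mid R)\preceq\sum_a\iota(U^a;V\mid R)$. By \eqref{E:chain} and \eqref{E:pos},
$$\iota(R,U^1,\dots,U^s;V)\preceq\sum_a\iota(R,U^a;V)-(s-1)\iota(R;V)\preceq\sum_a\iota(R,U^a;V).$$
The triples $(R,U^a,V)$ all have the same law, so each term is $\preceq\psi(V)$.
\end{proof}

The second turns an upper bound for a density into a lower bound for a distance.

\begin{lm}\label{L:sep}
Let $U,U'$ be real, and independent and identically distributed given $R$. If $\log p(U\mid R)\preceq\psi(R)$ for a function $\psi$, then $\log\frac1{|U-U'|}\preceq\psi(R)$.
\end{lm}

\begin{proof}
Let $m=\max\{p(U\mid R),p(U'\mid R)\}$, so that $\log m\preceq\psi(R)$. Given $(U,R)$, the event
$$p(U'\mid R)\le p(U\mid R),\qquad |U-U'|\le t/p(U\mid R)$$
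has probability at most $2t$. By symmetry, $\P(m|U-U'|\le t)\le4t$. Hence $\E\log_+\frac1{m|U-U'|}\le4$, and so $\log\frac1{|U-U'|}\preceq\log m$.
\end{proof}

\section{Random Grids}

\subsection{Samplers}
To induct on the dimension we replace sets by densities. We also record how much the random grid reveals about a parameter on which the density depends.

\begin{df}\label{D:sampler}
Let $N,M$ be positive integers. An \emph{$(N,M)$-sampler} for $\beta$ assigns to each probability density $f$ on $[0,1]^n$ a probability density on the space of $\beta$-grids. A random grid $G$ with the latter density is said to be \emph{sampled from $f$}. We require that, for some constant $C$:
\begin{itemize}
\item[(S1)] Each point of $G$ has density $f$.
\item[(S2)] If $X$ has density $f$ and $0<h\le1$, then
$$\E\log_+\frac{h^N}{D(G)}\le C\bigl(1+\E\log_+(hf(X))\bigr).$$
\item[(S3)] Let $(X,V)$ have a joint density, with $X\in[0,1]^n$. Given $V$, let $G$ be sampled from the conditional density of $X$ given $V$. Then, for every measurable $\varphi\ge0$,
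$$\E\bigl(\iota(G;V)-M\varphi(V)\bigr)_+\le C\Bigl(1+\E\bigl(\iota(X;V)-\varphi(V)\bigr)_+\Bigr).$$
\end{itemize}
\end{df}

The assignment is also required to preserve measurable dependence on parameters. This is automatic for our samplers, whose densities are obtained from $f$ by finitely many products, quotients and integrations.

The right sides of (S2) and (S3) are affine in the expectations. Hence both properties may be applied conditionally on a further random vector, and then integrated. In that case $h$ and $\varphi$ may depend on the conditioning vector.

\begin{lm}\label{L:base}
In dimension one, $k+1$ independent points with density $f$ give a $(k,k+1)$-sampler for the order $k$.
\end{lm}

\begin{proof}
Property (S1) is clear. For (S2), take $\omega=\E\log_+(hf(X))$. Lemma \ref{L:sep} gives $\log\frac1{|t_a-t_b|}\preceq\log\frac1h$ for each pair of nodes. Sum over $b\ne a$ and take the maximum over $a$. Property (S3) is Lemma \ref{L:copy} with trivial $R$ and $\omega=\E(\iota(X;V)-\varphi(V))_+$.
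\end{proof}

\subsection{Adding a Coordinate}\label{S:construction}
Let $\beta=(\beta',k)$, and suppose that $\beta'$ has an $(N',M')$-sampler. Fix an integer $T$ with $2\le T\le k+1$, and put
$$r=\lfloor(k+1)/T\rfloor,\qquad s=\lceil(k+1)/T\rceil.$$
Fix $r_1,\dots,r_T\in\{r,s\}$ with sum $k+1$.

Let $f(x,y)$ be a density on $[0,1]^{n-1}\times[0,1]$, with $x$-marginal $f_1$. In the following steps, each new variable is drawn independently of everything else, given the variables indicated.

\begin{enumerate}
\item Draw $x$ with density $f_1$. Given $x$, draw $y_1,\dots,y_T$ independently with density $f(x,\cdot)/f_1(x)$. Put $Y=(y_1,\dots,y_T)$.
\item Let $d_a=\min_{b\ne a}|y_a-y_b|$, which is positive almost surely. Let $J_a$ be the half-open dyadic interval containing $y_a$ with
$$d_a/8<|J_a|\le d_a/4.$$
Put $Z=(J_1,\dots,J_T)$. This is a countably valued function of $Y$.
\item Given $Y$, sample a $\beta'$-grid $G'$ from the conditional density of $x$ given $Y$.
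\item Put $Y^1=Y$. Given $(G',Z)$, draw $Y^2,\dots,Y^s$ independently from the conditional law of $Y$ given $(G',Z)$. Write $Y^v=(y_1^v,\dots,y_T^v)$.
\end{enumerate}
Let $\mathbf y$ be the tuple of the $k+1$ numbers $y_a^v$ with $1\le a\le T$ and $1\le v\le r_a$. The output is the $\beta$-grid $G=(G',\mathbf y)$.

The vectors $Y^1,\dots,Y^s$ are independent and identically distributed given $(G',Z)$. Each $(G',Z,Y^v)$ has the law of $(G',Z,Y)$, so $y_a^v\in J_a$ almost surely.

\begin{lm}\label{L:info}
This construction satisfies \textup{(S1)}, and it satisfies \textup{(S3)} with $M=sT(M'+1)$.
\end{lm}

\begin{proof}
Let $g$ be a point of $G'$. By (S1) for $\beta'$, the pair $(g,Y)$ has the law of $(x,Y)$. So does $(g,Y^v)$, and therefore $(g,y_a^v)$ has density $f$. This is (S1).

For (S3), run the whole construction conditionally on $V$. Write $\varphi=\varphi(V)$ and take $\omega=\E(\iota(X;V)-\varphi)_+$, which we may assume finite. Then $\iota(x,y_1;V)\preceq\varphi$, and Lemma \ref{L:copy} gives $\iota(x,Y;V)\preceq T\varphi$. By \eqref{E:mono},
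$$\iota(Y;V)\preceq T\varphi\qquad\text{and}\qquad\iota(x;V\mid Y)\preceq T\varphi.$$
The grid $G'$ is now sampled from the density of $x$ given $(Y,V)$. Property (S3) for $\beta'$, applied conditionally on $Y$, gives $\iota(G';V\mid Y)\preceq M'T\varphi$. Since $Z$ is a function of $Y$, \eqref{E:chain} yields
$$\iota(G',Z,Y;V)=\iota(Y;V)+\iota(G';V\mid Y)\preceq T(M'+1)\varphi.$$
Apply Lemma \ref{L:copy} with $R=(G',Z)$. As $G$ is a subvector of $(G',Z,Y^1,\dots,Y^s)$, we conclude from \eqref{E:mono} that
$$\iota(G;V)\preceq\iota(G',Z,Y^1,\dots,Y^s;V)\preceq sT(M'+1)\varphi.$$
\end{proof}

\section{Upper Bound}

The upper bounds all follow by iterating the next lemma. The point of part (ii) is that the exponent increases by exactly $k$.

\begin{lm}\label{L:main}
Suppose that $\beta'$ has an $(N',M')$-sampler, and let $k\ge1$.
\begin{itemize}
\item[(i)] The multi-index $(\beta',k)$ has an $(N,M)$-sampler with
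$$N=k+(2k+1)N',\qquad M=(k+1)(M'+1).$$
\item[(ii)] Let $T=4M'+3$. If $k\ge4N'T$, then $(\beta',k)$ has an $(N,M)$-sampler with
$$N=k+N',\qquad M\le(k+T)(M'+1).$$
\end{itemize}
\end{lm}

\begin{proof}
We use the construction of Section \ref{S:construction}, with $T=k+1$ in case (i) and $T=4M'+3$ in case (ii). Since $sT\le k+T$, Lemma \ref{L:info} gives (S1) and (S3) with the stated values of $M$. It remains to prove (S2).

Fix $0<h\le1$ and take $\omega=\E\log_+(hf(X))$, which we may assume finite. Put $L=\log\frac1h$. We must show that $\log\frac1{D(G)}\preceq NL$. The spread of the heights is measured by the nonnegative random variables
$$Q_{ab}=\log\Bigl(1+\frac{|y_a-y_b|}h\Bigr),\qquad S_a=\sum_{b\ne a}Q_{ab},\qquad S=\min_aS_a.$$
We also put $q_a=\log(1+|J_a|/h)$, which is a function of $Z$. Since $q_a\le Q_{ab}$ for all $b\neq a$,
\begin{equation}\label{E:qa}
0\le q_a\le\frac{S_a}{T-1}.
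\end{equation}

\smallskip
\emph{Step 1: nodes in different intervals.}
The definition of $\omega$ gives $\log f(x,y_a)\preceq L$. Taking $q\equiv1$ in \eqref{E:ref} gives $0\preceq\log f_1(x)$. Hence
\begin{equation}\label{E:section}
\log p(y_a\mid x)\preceq L.
\end{equation}
By Lemma \ref{L:sep},
\begin{equation}\label{E:notclose}
\log_+\frac h{|y_a-y_b|}\preceq0\qquad(a\ne b).
\end{equation}
For $d>0$ there is the identity
$$\log\frac1d=L-\log\Bigl(1+\frac dh\Bigr)+\log\Bigl(1+\frac hd\Bigr).$$
With \eqref{E:notclose}, it shows that $\log\frac1{|y_a-y_b|}\preceq L-Q_{ab}$. Now $y_a,y_a^v\in J_a$ and $y_b,y_b^w\in J_b$, and both intervals have length at most $|y_a-y_b|/4$. So $|y_a^v-y_b^w|\ge|y_a-y_b|/2$, and
\begin{equation}\label{E:far}
\log\frac1{|y_a^v-y_b^w|}\preceq L-Q_{ab}\qquad(a\ne b).
\end{equation}

\smallskip
\emph{Step 2: the lower dimensional grid.}
We have $p(x,Y)=f(x,y_1)\prod_{a\ge2}p(y_a\mid x)$, so \eqref{E:section} gives $\log p(x,Y)\preceq TL$. To bound $p(Y)$ from below, set
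$$\kappa(t)=\frac1{2h}\Bigl(1+\frac{|t|}h\Bigr)^{-2},\qquad q(Y)=\sum_{a=1}^T\prod_{b\ne a}\kappa(y_b-y_a).$$
Since $\int_\R\kappa=1$, the integral of $q$ over $[0,1]^T$ is at most $T$. Keep only the term for which $S_a=S$. Then \eqref{E:ref} gives
$$(T-1)(L-\log2)-2S\le\log q(Y)\preceq\log p(Y).$$
Therefore $\log p(x\mid Y)\preceq L+2S$. Equivalently, the function $h'=he^{-2S}\in(0,1]$ of $Y$ satisfies
$$\E\log_+\bigl(h'\,p(x\mid Y)\bigr)\le C(1+\omega).$$
Apply (S2) for $\beta'$ conditionally on $Y$, with parameter $h'$. We obtain
\begin{equation}\label{E:horizontal}
\log\frac1{D(G')}\preceq N'(L+2S).
\end{equation}

\smallskip
\emph{Step 3: the information in $x$ about one height.}
Fix $a$. Write $Y_{-a}=(y_b)_{b\ne a}$ and $W=(Z,Y_{-a})$. We will show that
\begin{equation}\label{E:oneheight}
\log p(y_a\mid x,W)\preceq L+q_a\qquad\text{and}\qquad\iota(x;y_a\mid W)\preceq2q_a.
\end{equation}

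First, once $Y_{-a}$ and the length $|J_a|$ are given, there are at most $17\,T\,2^T$ possible values of $Z$. Indeed, $y_a$ lies within $8|J_a|$ of some $y_b$, which leaves at most $17T$ choices for $J_a$. For each $b\ne a$ we have $|y_a-y_b|\ge4|J_a|$, and hence
$$\operatorname{dist}(y_b,J_a)\le|y_a-y_b|\le\tfrac43\operatorname{dist}(y_b,J_a).$$
So $J_a$ and $Y_{-a}$ determine $d_b$ up to a factor $4/3$. This leaves at most two choices for $|J_b|$, and $J_b$ is determined by its length and by $y_b$.

Give each value of $Z$ that is possible for a given $Y_{-a}$ the weight $\min(|J_a|/h,\,h/|J_a|)$. The lengths are dyadic, so the total weight is at most $68\,T\,2^T$, whatever $h$ is. By \eqref{E:ref},
$$-\log p(Z\mid x,Y_{-a})\preceq\Bigl|\log\frac{|J_a|}h\Bigr|\le q_a+\log_+\frac{8h}{d_a}\preceq q_a,$$
where the last step uses \eqref{E:notclose}. Since $Z$ is a function of $Y$, and $y_a$ is independent of $Y_{-a}$ given $x$,
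$$p(y_a\mid x,W)=\frac{p(y_a\mid x)}{p(Z\mid x,Y_{-a})}.$$
With \eqref{E:section}, this proves the first relation in \eqref{E:oneheight}.

The interval $J_a$ is a function of $W$. Using the uniform density on $J_a$ in \eqref{E:ref}, we get
$$-\log p(y_a\mid W)\preceq\log|J_a|\le q_a-L.$$
Adding this to the first relation in \eqref{E:oneheight} proves the second.

\smallskip
\emph{Step 4: nodes in the same interval.}
Knowing $(y_a,W)$ is the same as knowing $Y$. Thus $G'$ is sampled from the density of $x$ given $(y_a,W)$. Apply (S3) for $\beta'$ conditionally on $W$, with $V=y_a$ and $\varphi=2q_a$. By \eqref{E:oneheight},
$$\iota(G';y_a\mid W)\preceq2M'q_a.$$
Using \eqref{E:pos} twice and then \eqref{E:oneheight}, we find
\begin{align*}
\log p(y_a\mid G',Z)&\preceq\log p(y_a\mid G',W)\\
&=\log p(y_a\mid W)+\iota(G';y_a\mid W)\\
&\preceq\log p(y_a\mid x,W)+2M'q_a\\
&\preceq L+(2M'+1)q_a.
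\end{align*}
The last expression is a function of $Z$. Lemma \ref{L:sep}, with $R=(G',Z)$, now gives
\begin{equation}\label{E:near}
\log\frac1{|y_a^v-y_a^w|}\preceq L+(2M'+1)q_a\qquad(v\ne w).
\end{equation}

\smallskip
\emph{Step 5: summation.}
Fix a node $y_a^v$ of $\mathbf y$. Of the other $k$ nodes, at most $s-1$ have the lower index $a$, and at least $r$ have the lower index $b$, for each $b\ne a$. By \eqref{E:far}, \eqref{E:near} and \eqref{E:qa},
$$\sum_{(b,w)\ne(a,v)}\log\frac1{|y_a^v-y_b^w|}\preceq kL+(s-1)(2M'+1)q_a-rS_a\le kL-\gamma S_a,$$
where
$$\gamma:=r-\frac{(s-1)(2M'+1)}{T-1}.$$
In case (i) we have $r=s=1$, so $\gamma=1$. In case (ii) we have $T-1=2(2M'+1)$, $s-1\le r$ and $r\ge4N'$, so $\gamma\ge r/2\ge2N'$.

In both cases $\gamma>0$, and we may replace $S_a$ by $S$. Take the maximum over the nodes and add \eqref{E:horizontal}:
$$\log\frac1{D(G)}\preceq(k+N')L+(2N'-\gamma)S.$$
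In case (ii) the last term is at most zero, which proves (S2) with $N=k+N'$. In case (i) we use $S\le k\log(1+1/h)\le k(L+\log2)$, which proves (S2) with $N=k+N'+2kN'$.
\end{proof}

We now return to sets. Suppose that $\beta$ has an $(N,M)$-sampler and that $|E|>0$. Sample $G$ from $f=\mathbf 1_E/|E|$, and take $h=|E|$. By (S1), all points of $G$ lie in $E$ almost surely. Since $hf\le1$, (S2) gives $\E\log_+(|E|^N/D(G))\le C$. Hence
\begin{equation}\label{E:exists}
E\text{ contains all the points of a $\beta$-grid $G$ with }D(G)\ge e^{-C}|E|^N.
\end{equation}
If $\partial^\beta u\ge1$, we apply this to the sublevel set and use Lemma \ref{L:dd} to get
\begin{equation}\label{E:sublevel}
|\{|u|\le\eps\}|\le C_\beta\,\eps^{1/N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:grid} and of the upper bound in Theorem \ref{T:main}]
Let $\sigma_i=\beta_1+\dots+\beta_i$ and $P_i=\beta_1\cdots\beta_i$. By \eqref{E:growth}, $\sigma_i\ge65^{i-1}$, so
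$$\prod_{l=1}^{n-1}\Bigl(1+\frac1{4\sigma_l}\Bigr)\le\frac54\,e^{1/256}<\frac43.$$
We show by induction that $(\beta_1,\dots,\beta_i)$ has a $(\sigma_i,M_i)$-sampler with
$$M_i+1\le3P_i\prod_{l<i}\Bigl(1+\frac1{4\sigma_l}\Bigr).$$
For $i=1$ this is Lemma \ref{L:base}, because $\beta_1+2\le3\beta_1$.

Suppose it holds for some $i<n$. Then $M_i+1\le4P_i$, so $T=4M_i+3$ satisfies $T+1\le16P_i$. By \eqref{E:growth}, $k=\beta_{i+1}\ge4\sigma_i(T+1)$. Lemma \ref{L:main}(ii) provides a $(\sigma_{i+1},M_{i+1})$-sampler with
$$M_{i+1}+1\le(k+T+1)(M_i+1)\le\beta_{i+1}\Bigl(1+\frac1{4\sigma_i}\Bigr)(M_i+1).$$
This closes the induction. Now apply \eqref{E:exists} and \eqref{E:sublevel} with $N=\sigma_n=|\beta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:last}]
In Lemma \ref{L:main}(i) we have $2N+1=(2k+1)(2N'+1)$ and $M+1\le(2k+1)(M'+1)$. Starting from Lemma \ref{L:base}, we obtain an $(N',M')$-sampler for $(\beta_1,\dots,\beta_{n-1})$ with $2N'+1=\Pi$ and $M'+1\le\Pi$. Then $4N'(4M'+3)\le8\Pi^2\le\beta_n$. Lemma \ref{L:main}(ii) gives \eqref{E:sublevel} with $N=\beta_n+(\Pi-1)/2$.
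\end{proof}

\section{Lower Bound}

The optimality asserted in Theorem \ref{T:main} comes from a standard example. Let
$$u(x)=\frac{(x_1+\dots+x_n-n/2)^{|\beta|}}{|\beta|!}.$$
Then $\partial^\beta u=1$, and $|u|\le\eps$ on the slab $|x_1+\dots+x_n-n/2|\le\eps^{1/|\beta|}$. For $\eps\le1$ this slab meets the cube in measure at least $c_n\eps^{1/|\beta|}$. By Lemma \ref{L:dd}, the same slabs show that Theorem \ref{T:grid} is optimal up to the constant.

Finally, we show that a growth condition cannot be avoided in Theorem \ref{T:grid} when $n\ge3$. The proof is the usual deletion method \cite[Chapter 3]{AS}.

\begin{prop}\label{P:random}
Let $K=\prod_i(\beta_i+1)$ and $c>0$. Suppose that every measurable $E\subset[0,1]^n$ of positive measure contains all the points of a $\beta$-grid with $D(G)\ge c|E|^N$. Then $N\ge(K-1)/|\beta|$. In particular, if $N=|\beta|$ and $\beta_n$ is the largest order, then
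$$\beta_n\ge n^{-2}\prod_{i<n}(\beta_i+1).$$
\end{prop}

\begin{proof}
Divide $[0,1)$ into $m$ equal half-open intervals, and so $[0,1)^n$ into $m^n$ cells. A \emph{block} is a family of $K$ cells obtained by choosing $\beta_i+1$ distinct intervals in the $i$th coordinate, for each $i$. There are at most $m^{|\beta|+n}$ blocks.

Select each cell independently with probability $\rho=\frac12m^{-|\beta|/(K-1)}$. The expected number of selected cells is $m^n\rho$. The expected number of blocks that are entirely selected is at most $m^{|\beta|+n}\rho^K\le m^n\rho/2$. Delete one cell from each such block. For some outcome, the remaining cells form a set $E$ with $|E|\ge\rho/2$ that contains no block.

Every $\beta$-grid in $E$ then has, in some coordinate, two nodes in the same interval. Hence $D(G)\le1/m$, and so $c(\rho/2)^N\le1/m$. Letting $m\to\infty$ gives $N|\beta|\ge K-1$. If $N=|\beta|$ and $\beta_n$ is the largest order, then
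$$K\le n^2\beta_n^2+1\le n^2\beta_n(\beta_n+1),$$
which is the last assertion.
\end{proof}

Thus, for the grid theorem, the requirement on $\beta_n$ in \eqref{E:growth} exceeds a necessary one by a factor of at most $64n^2(\beta_1+\dots+\beta_{n-1})$. Proposition \ref{P:random} does not give a counterexample to \eqref{E:problem}, because these random sets need not be sublevel sets.

\end{document}
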